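# Resolution Limits of Non-Adaptive 20 Questions Search under Arbitrary Convex Motion Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noisy 20 questions search for a target moving in the unit cube. One binary query about the current location is posed per time step, the noise may depend on the size of the query, and the whole trajectory must be estimated in the $L_\infty$ norm. Existing resolution limits concern trajectories with a fixed number of parameters. We prove a coding theorem for arbitrary convex sets of trajectories, of any dimension. The governing quantity is the *peak entropy rate*: the largest metric entropy per time step that remains on a set of times when the trajectory is known at all other times. The target can be located to within a quasi-polynomial factor of its perturbation level if this rate is below the capacity of the query channel. If the model allows the target to rest anywhere, this is impossible when the rate is above capacity. For shift-invariant models, non-adaptive queries match, to first order, an encoder that sees the whole trajectory. As applications, we determine the first-order optimal resolution for motion with a bounded derivative and for periodic band-limited and analytic motion.

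## I. Introduction

A sensor that follows a moving target can often do no more than test, unreliably, whether the target is currently in a chosen region. How accurately can a trajectory be recovered from $n$ such tests?

For a target at rest, this is the noisy 20 questions problem of Rényi [1]. Kaspi, Shayevitz and Javidi [2] let the noise depend on the size of the query and studied targets with unknown constant velocity. Zhou and Hero [3] treated piecewise constant velocity in any finite dimension. In these models, a fixed number of parameters describes the trajectory exactly, and the analysis counts quantized line segments.

Real targets accelerate, oscillate and drift. Zhou and Hero therefore asked for the resolution limits of smooth and of perturbed trajectories, and identified the analysis of the trajectory set as the main obstacle [3, Section V]. Behind this lies a more basic question: which property of a motion model determines how well the target can be tracked? We answer it for convex models. These include bounds on any derivatives, spectral constraints, linear dynamics with bounded inputs, and all intersections and bounded perturbations of such constraints.

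### A. Main Contributions

Our main result is a coding theorem (Theorems 1 and 2). It compares a geometric quantity, the peak entropy rate of the model, with the capacity $C$ of the query channel. The threshold is exactly $C$, the loss in resolution is quasi-polynomial in $n$, and the constants do not depend on the model. When the noise does not depend on the query, adaptive search has the same threshold.

For models invariant under cyclic time shifts, the condition reduces to a comparison of the total metric entropy with $nC$ (Theorem 3). This gives explicit limits for $-\log\delta^*$, where $\delta^*$ is the optimal resolution in dimension $d$.

| Motion | First-order value of $-\log\delta^*$ |
|---|---|
| $m$-th differences at most $\xi$, perturbation at most $\eta$ | $\min\{\log\frac1{\xi+\eta},\frac{nC}{md}\}$ |
| Periodic, with $m=o(n/\log^4n)$ harmonics | $\frac{nC}{(2m+1)d}$ |
| Periodic, with $j$-th Fourier coefficient at most $e^{-\alpha j}$ | $\sqrt{\alpha nC/d}$ |

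The achievability proof meets two obstacles that do not arise with finitely many parameters. First, two trajectories may disagree on any of exponentially many sets of times, and the noise is atypical on some of these sets. Second, rounding to a grid creates entropy of its own, which can be comparable to the capacity. We handle both by choosing the grid scales through a variational problem, randomizing them, and proving that the possible disagreement patterns then fall into few classes.

### B. Comparison with Most Related Works

Random grid queries and the capacity $C$ come from [2] and are used in [3]. Sun et al. [4] extend the model of [3] to several targets, and [5] surveys the area. The models in [2]–[4] have finitely many parameters, and [3], [4] also study second-order terms. Our results are first-order, but the dimension of the model is unrestricted.

Boufounos [6] showed that dithered non-monotone one-bit quantizers achieve exponential accuracy, and related their performance to metric entropy. He uses noiseless Gaussian random projections and obtains, uniformly over all signals in a ball, up to half the exponent allowed by entropy. Here the projections cannot be chosen, since a query sees only the current location.

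Our condition has the form of the Slepian–Wolf inequalities [7], but with $n$ encoders that each observe one sample and use the channel once. Comparisons of entropy with capacity also govern remote state estimation [8], where the encoder has memory, and cut conditions govern recovery from pairwise measurements on graphs [9].

Two ideas in the proof have precedents in sparsification. Lemma 5 is an approximate, real-valued analogue of the counting bounds for graph cuts [10], matroid quotients [11] and codewords [12]. Our choice of scales is related to the row reweighting of [13], which makes all leverage scores small.

### C. Organization of the Paper

Section II formulates the problem, Section III states the results, and Section IV proves the theorems. Section V discusses what remains open. The appendices contain the calculations for specific models.

## II. Problem Formulation

### Notation

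Logarithms are natural. We write $\ell=\log n$, $[n]=\{1,\dots,n\}$, $x_+=\max\{x,0\}$ and $D=nd$. The binary entropy function is $H_{\rm b}$. The symbol $|\cdot|$ denotes the maximum norm of a vector in $\mathbb R^d$, the cardinality of a finite set, or the volume of a query.

For $z=(z_1,\dots,z_n)\in(\mathbb R^d)^n=\mathbb R^D$, let $\|z\|_\infty=\max_t|z_t|$. The matrix $\Pi_T$ projects onto the coordinates with times in $T\subseteq[n]$, and $\Pi_t=\Pi_{\{t\}}$. For a positive definite matrix $A$, let $\|z\|_A=(z^\top Az)^{1/2}$.

### A. System Model

A *trajectory* is a sequence $s=(s_1,\dots,s_n)$ in $[0,1]^d$. It is *stationary* if all $s_t$ are equal. A *motion model* is a nonempty compact convex set $\mathcal K$ of trajectories. Its perturbation $\mathcal K_\eta$ consists of all trajectories within $\|\cdot\|_\infty$-distance $\eta$ of $\mathcal K$. For example, the trajectories of [3] that do not reflect at the boundary form a motion model.

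At time $t$, the questioner chooses a measurable set $\mathcal A_t\subseteq[0,1]^d$ and receives a noisy version $Y_t$ of the answer $\mathbb 1(s_t\in\mathcal A_t)$.

### B. The Query-Dependent Channel

Let $\{P^q_{Y|X}\}_{q\in[0,1]}$ be binary-input channels with a common standard Borel output alphabet. The answer at time $t$ passes through $P^{|\mathcal A_t|}_{Y|X}$, with independent noise at different times.

We assume only that $q\mapsto P^q_{Y|X}(\cdot|i)$ is continuous in total variation on $(0,1)$ for $i=0,1$. This covers the binary symmetric channels of [3] and its Gaussian channels with positive variance.

Let $I(p,q)$ be the mutual information of $P^q_{Y|X}$ with a Bernoulli$(p)$ input. The capacity is
$$C:=\sup_{0<p<1}I(p,p)\le\log2,$$
and we assume $C>0$.

### C. Definition of the Fundamental Limit

**Definition 1.** A *non-adaptive $(\mathcal K,\delta,\varepsilon)$-procedure* consists of a random seed $\Omega$, queries $\mathcal A_t(\Omega)$ and an estimator $\hat s(\Omega,Y^n)$ such that
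$$\Pr\{\|\hat s-s\|_\infty>\delta\}\le\varepsilon\qquad\text{for every }s\in\mathcal K.$$
The infimum of such $\delta$ is denoted by $\delta^*(\mathcal K,\varepsilon)$. In an *adaptive* procedure, $\mathcal A_t$ may also depend on $Y^{t-1}$.

A procedure has *mesh* $\eta$ if each query is the intersection of the cube with a union of cells of some axis-parallel cubic grid of side at least $\eta$.

The probability in Definition 1 includes the seed. By averaging, every prior on $\mathcal K$ admits deterministic queries with the same guarantee. We do not claim that one deterministic query sequence serves all priors, which the definition in [3] asks for.

## III. Main Results

### A. Preliminaries

Fix a motion model $\mathcal K$, a nonempty set $T\subseteq[n]$, and numbers $\eta\ge0$ and $\delta>0$. Let $H_T(\eta,\delta)$ be the logarithm of the largest size of a subset of $\mathcal K$ in which any two distinct members satisfy
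$$|s_t-s'_t|\le\eta\ \text{ for all }t\notin T,\qquad |s_t-s'_t|>\delta\ \text{ for some }t\in T.$$
This measures the uncertainty left on $T$ when the trajectory is known to accuracy $\eta$ elsewhere. The *peak entropy rate* is
$$\rho(\eta,\delta):=\max_{\emptyset\ne T\subseteq[n]}\frac{H_T(\eta,\delta)}{|T|}.$$
For $T=[n]$ the parameter $\eta$ plays no role, and we obtain the usual packing entropy $H(\delta)$ of $\mathcal K$.

### B. Non-Asymptotic Bounds

**Theorem 1 (Achievability).** *Fix $d$, the channel and $R\in(0,C)$. There are constants $c$ and $n_0$ such that the following holds for all $n\ge n_0$, all motion models $\mathcal K$ and all $0<\eta\le\delta$. If $\rho(\eta,\delta)\le R$, then there is a non-adaptive $(\mathcal K_\delta,\delta',1/n)$-procedure with mesh $\delta$, where*
$$\delta'=\delta\exp\Big(c\log^4n+c\log n\,\log\frac\delta\eta\Big).$$

The theorem is proved in Section IV-A using Algorithm 1. That section also specifies the parameters and the tests.

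> **Algorithm 1: Non-adaptive query procedure**
>
> *Input:* base scales $u_1,\dots,u_n$, a width $\Lambda=O(\log^3n)$ and a density $p$.
>
> *Queries:* independently for each $t\in[n]$,
> 1. Draw $\mu_t$ uniformly from $[0,\Lambda]$.
> 2. Take a uniformly shifted cubic grid of side $e^{u_t+\mu_t}$.
> 3. Give its cells independent Bernoulli$(p)$ labels.
> 4. Ask whether the target is in a cell labeled 1.
>
> *Decoding:* return a trajectory in $\mathcal K_\delta$ that passes all the tests (10). If there is none, return any trajectory.

**Theorem 2 (Converse).** *Let $\mathcal K$ be a motion model containing all stationary trajectories. Let $\eta\in[0,1]$ and $\varepsilon':=\varepsilon+4d/n\le1/2$. Suppose that there is either*

*(i) a non-adaptive $(\mathcal K_\eta,\delta,\varepsilon)$-procedure, or*

*(ii) a non-adaptive $(\mathcal K,\delta,\varepsilon)$-procedure with mesh $\eta>0$.*

*Then*
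$$\rho(\eta,2n^2\delta)\le C':=\frac{C+2H_{\rm b}(\varepsilon')}{1-\varepsilon'}.$$
*If the channel does not depend on the query, the procedure in (i) may be adaptive.*

The proof is in Section IV-B. Case (i) allows arbitrary measurable queries. With $\eta=0$, it shows that every non-adaptive procedure satisfies $H(2n^2\delta)\le nC'$. The next theorem, proved in Section IV-C, shows that this single inequality is essentially sufficient for shift-invariant models.

**Theorem 3.** *Fix $d$, the channel and $R\in(0,C)$. There are constants $c$ and $n_0$ such that, for all $n\ge n_0$ and every motion model invariant under cyclic shifts of time,*
$$H(\delta)\le nR\quad\Longrightarrow\quad\delta^*(\mathcal K,1/n)\le\delta\exp(c\log^4n).$$

An encoder that sees the whole trajectory and transmits $nR$ nats achieves a resolution determined by $H(\delta)\approx nR$. Theorem 3 attains this with answers that each depend on a single location.

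### C. First-Order Asymptotics

Consider motion models $\mathcal K^{(n)}$ containing the stationary trajectories, with peak entropy rates $\rho_n$ and perturbation levels $\eta_n\in(0,1]$. Call this sequence *trackable* if, for some $k\in\mathbb N$ and all large $n$, there are non-adaptive $(\mathcal K^{(n)}_{\eta_n},\eta_ne^{\log^kn},\varepsilon_n)$-procedures with $\varepsilon_n\to0$. Define
$$\bar\rho:=\inf_{k\in\mathbb N}\ \limsup_{n\to\infty}\ \rho_n\big(\eta_n,\eta_ne^{\log^kn}\big).$$

**Corollary 1.** *The sequence is trackable if $\bar\rho<C$ and is not trackable if $\bar\rho>C$. For query-independent noise, adaptive procedures have the same threshold.*

This follows directly from Theorems 1 and 2, because $\rho$ is non-increasing in its second argument and $C'\to C$. By case (ii) of Theorem 2, the same threshold decides whether a non-adaptive grid search for an unperturbed target can come within a quasi-polynomial factor of its mesh.

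We next give explicit limits. For $\phi:\mathbb N\to[0,\infty]$, let $\mathcal P_\phi$ be the set of trajectories
$$s_t=f_0+\sum_{1\le j<n/2}\operatorname{Re}\big(f_je^{2\pi\mathrm ijt/n}\big),$$
where $f_0\in\mathbb R^d$ and the entries of $f_j\in\mathbb C^d$ have modulus at most $e^{-\phi(j)}$.

**Corollary 2 (Periodic motion).** *(a) Let $\phi(j)=0$ for $j\le m$ and $\phi(j)=\infty$ otherwise, where $m=m_n=o(n/\log^4n)$. Then*
$$-\log\delta^*(\mathcal P_\phi,1/n)\sim\frac{nC}{(2m+1)d}.$$
*(b) Let $\phi(j)=\alpha j^\beta$ with fixed $\alpha,\beta>0$. Then*
$$-\log\delta^*(\mathcal P_\phi,1/n)\sim\Big(\frac{(1+\beta)\alpha^{1/\beta}\,nC}{2\beta d}\Big)^{\beta/(1+\beta)}.$$

Let $\nabla s_t=s_{t+1}-s_t$, and let $\mathcal S(m,\xi)$ be the set of trajectories with $|\nabla^ms_t|\le\xi$ for all $t\le n-m$.

**Corollary 3 (Smooth and perturbed motion).** *Fix $m\ge1$ and $\alpha>0$, and let $\xi_n,\eta_n\ge0$ satisfy $\xi_n+\eta_n\le n^{-\alpha}$. Then*
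$$-\log\delta^*\big(\mathcal S(m,\xi_n)_{\eta_n},1/n\big)\sim\min\Big\{\log\frac1{\xi_n+\eta_n},\ \frac{nC}{md}\Big\}.$$

Corollaries 2 and 3 are proved in Appendices A and B. Appendix C shows that convexity cannot be dropped from Theorem 1, and that its loss in resolution must in general be at least a power of $n$.

## IV. Proof of Main Results

### A. Proof of Theorem 1

Fix rates $R<R_0<R_1<R_2<R_3<C$. Throughout, $n$ is large in terms of $d$, the channel and these rates only.

#### 1) A single query

A *random grid query of side $\sigma$* uses a uniformly shifted cubic grid on $\mathbb R^d$ whose cells have independent Bernoulli$(p)$ labels. Write $X(x)$ for the label of the cell containing $x$. The query is $\mathcal A=\{x\in[0,1]^d:X(x)=1\}$.

**Lemma 1.** *There are $p\in(0,1)$, a bounded function $\jmath$, and constants $\lambda,\sigma_0>0$ and $\gamma\in(0,1/4)$ with*
$$R_1+3\gamma\le R_2,\qquad\lambda\big((1-3\gamma)R_3-R_2\big)\ge2\gamma,\tag{1}$$
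*such that the following holds. Let $Y$ be the response to a random grid query of side $\sigma\le\sigma_0$ when the target is at $x$. Then*
$$\mathbb E\,e^{-\lambda\jmath(X(x);Y)}\le1-\lambda R_3.\tag{2}$$
*If $\mathcal Q\subset\mathbb R^d$ has diameter at most $\sigma_0\sigma$ and $|x'-x|>\sigma$ for all $x'\in\mathcal Q$, then*
$$\mathbb E\max_{x'\in\mathcal Q}e^{\jmath(X(x');Y)}\le1+\gamma.\tag{3}$$

*Proof.* Choose $p$ with $I(p,p)>R_3$, and let $P_Y$ be the output law of $P^p_{Y|X}$ with a Bernoulli$(p)$ input. Let $r_i\ge0$ be densities of $P^p_{Y|X}(\cdot|i)$ with respect to $P_Y$, chosen so that $pr_1+(1-p)r_0=1$ everywhere. For $\kappa\in(0,1)$, put
$$\jmath(i;y):=\log\big(\kappa+(1-\kappa)r_i(y)\big).$$
This function is bounded.

Let $Y'$ be the output of $P^p_{Y|X}$ with input $X(x)$. For small $\kappa$,
$$\mathbb E\jmath(X(x);Y')\ge I(p,p)+\log(1-\kappa)>R_3.$$
Differentiating at $\lambda=0$ shows that (2) holds strictly for $Y'$ and some $\lambda>0$. Now choose $\gamma$ to satisfy (1).

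Given the shift, $|\mathcal A|$ has mean $p$ and variance at most $\sigma^d$. By continuity of the channel, $Y$ and $Y'$ can be coupled, given the shift and labels, so that $\Pr\{Y\ne Y'\}\to0$ as $\sigma_0\to0$, uniformly in $x$. This proves (2).

Fix $x'\in\mathcal Q$. It never shares a cell with $x$, so $X(x')$ is independent of $Y'$ and $\mathbb Ee^{\jmath(X(x');Y')}=1$. Moreover, $\mathcal Q$ lies in one cell with probability at least $1-d\sigma_0$. Since $\jmath$ is bounded, (3) follows for small $\sigma_0$. ∎

We now fix the remaining parameters:
$$g:=\frac{200d\ell^2}\gamma,\qquad\nu:=\Big\lceil\frac\ell\gamma\Big\rceil,\qquad\Lambda:=\frac{2g\nu}\gamma,\qquad\psi(x):=\min\Big\{\frac{x_+}\Lambda,1\Big\}.$$
Thus $\Lambda=O(\ell^3)$. We extend $\psi$ to $\pm\infty$ by continuity.

#### 2) Reduction to determinants

**Lemma 2.** *Let $0\prec A\preceq A'$ and $h=\frac12\log(\det A'/\det A)$. Then $\|z\|_{A'}\le e^h\|z\|_A$ for all $z$. The set $\{\|z\|_A\le r\}$ can be split into at most $e^h$ pieces of $\|\cdot\|_{A'}$-diameter at most $4r\sqrt D$.*

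*Proof.* Choose coordinates in which $A'=I$ and $A=\operatorname{diag}(\omega_i^{-2})$. Then $\omega_i\ge1$ and $\prod_i\omega_i=e^h$, which gives the first claim. For the second, cut each interval $[-r\omega_i,r\omega_i]$ into $\lfloor\omega_i\rfloor$ equal parts, each of length at most $4r$. ∎

The symmetric convex body $\mathcal D=\mathcal K-\mathcal K+[-2\delta,2\delta]^D$ contains $\mathcal K_\delta-\mathcal K_\delta$. Let $\mathcal E=\{\|z\|_J\le1\}$ be the ellipsoid of least volume containing $\mathcal D$. By John's theorem [14], it is unique and $\mathcal E/\sqrt D\subseteq\mathcal D$.

Put $L=n^6\delta/\eta$. For $b\ge2\delta$ and nonempty $T\subseteq[n]$, define
$$G_b(T):=\frac12\log\frac{\det\big(J+b^{-2}\Pi_{T^c}+(Lb)^{-2}\Pi_T\big)}{\det\big(J+b^{-2}\Pi_{T^c}\big)}.$$

**Lemma 3.** $G_b(T)\le H_T(\eta,\delta)+1/n$.

*Proof.* Let $A=J+b^{-2}\Pi_{T^c}$. Choose coordinates in which the quadratic forms $A$ and $(Lb)^{-2}\Pi_T$ become $I$ and $\operatorname{diag}(\omega_i^2)$, with $\omega_i\ge0$. On axis $i$, spread $\lfloor n^2\omega_i\rfloor+1$ points evenly over $[0,D^{-1/2}]$. Let $\mathcal Z$ be the product of these sets. Since $1+\omega^2\le(1+n^{-4})\max\{1,n^2\omega\}^2$,
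$$G_b(T)=\frac12\sum_i\log(1+\omega_i^2)\le\log|\mathcal Z|+\frac1n.$$

Return to the original coordinates. Every $z\in\mathcal Z$ has $\|z\|_A\le1$, so $z\in\mathcal E$ and $|z_t|\le b$ for $t\notin T$. Distinct points of $\mathcal Z$ are at Euclidean distance at least $Lb/(\sqrt Dn^2)$ on $T$. Hence they differ by at least $Lb/(Dn^2)$ at some time in $T$. Because $z/\sqrt D\in\mathcal D$, there is $\bar z\in\mathcal K-\mathcal K$ with $\|\bar z-z/\sqrt D\|_\infty\le b$.

Let $s^0$ be the centroid of $\mathcal K$ in its affine hull. Minkowski's classical inclusion $s^0-\mathcal K\subseteq D(\mathcal K-s^0)$ [15] gives $s^0+(\mathcal K-\mathcal K)/(D+1)\subseteq\mathcal K$. Therefore the trajectories
$$s^0+\frac{\eta}{4Db}\,\bar z,\qquad z\in\mathcal Z,$$
belong to $\mathcal K$. Any two of them differ by at most $\eta$ outside $T$. At some time in $T$ they differ by at least
$$\frac\eta{4D}\Big(\frac L{D^{3/2}n^2}-2\Big)>\delta.$$
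Thus $\log|\mathcal Z|\le H_T(\eta,\delta)$. ∎

The hypothesis $\rho(\eta,\delta)\le R$ now gives
$$G_b(T)\le R_0|T|\qquad\text{for all }b\ge2\delta\text{ and all nonempty }T.\tag{4}$$
The rest of the proof uses the hypothesis only through (4).

#### 3) Choice of the base scales

Consider a triple $(\tilde J,P,u)$ with $\tilde J\succ0$, $P\subseteq[n]$ and $u\in\mathbb R^P$. For $v\in[0,\infty]^P$, put
$$W_t:=e^{-2u_t}\Pi_t,\qquad A_v:=\tilde J+\sum_{t\in P}e^{-2v_t}W_t.$$
Call the triple *balanced* if
$$\frac12\log\frac{\det A_0}{\det A_v}\le R_1\sum_{t\in P}\psi(v_t)\qquad\text{for all }v\in[0,\infty]^P.\tag{5}$$
The left side measures the entropy of deviations of size at most $e^{u_t+v_t}$. The sum on the right is the expected number of queries in Algorithm 1 that are fine enough to notice a deviation of that size.

We partition $[n]$ using balanced triples. Start with $U_1=[n]$ and $b_1=2\delta$. While $U_i\ne\emptyset$, put
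$$J_i:=\frac{J+b_i^{-2}\Pi_{U_i^c}}{1+D},\qquad\bar b_i:=\sqrt{1+D}\,Lb_i,$$
and minimize over the compact set $[0,\infty]^{U_i}$ the continuous function
$$\Psi(v):=\frac12\log\frac{\det\big(J_i+\bar b_i^{-2}\sum_{t\in U_i}e^{-2v_t}\Pi_t\big)}{\det J_i}+R_1\sum_{t\in U_i}\psi(v_t).$$
Raising a coordinate $v_t\ge\Lambda$ to $\infty$ does not increase $\Psi$. So there is a minimizer $v^*$ with all coordinates in $[0,\Lambda)\cup\{\infty\}$. Define
$$P_i:=\{t\in U_i:v_t^*<\infty\},\qquad u_t:=\log\bar b_i+v_t^*\quad(t\in P_i),$$
$$U_{i+1}:=U_i\setminus P_i,\qquad b_{i+1}:=\bar b_ie^{4\Lambda}.$$

The function $\psi$ is subadditive on $[0,\infty]$. Hence the inequality $\Psi(v^*)\le\Psi(v^*+v)$, for $v$ supported on $P_i$, shows that $(J_i,P_i,u)$ is balanced.

The determinant term in $\Psi$ is nonnegative, so (4) yields
$$R_1|U_{i+1}|\le\Psi(v^*)\le\Psi(0)=G_{b_i}(U_i)\le R_0|U_i|.$$
The construction therefore stops after $N\le1+\ell/\log(R_1/R_0)$ rounds, and
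$$b_{N+1}=2\delta\big(\sqrt{1+D}\,Le^{4\Lambda}\big)^N\le\delta'/n\tag{6}$$
for a suitable constant $c$.

If $\delta'\ge1$, the theorem is trivial. Otherwise, all grid sides in Algorithm 1 lie in $[\delta,b_{N+1}]\subseteq[\delta,1/n]$. The procedure then has mesh $\delta$, and Lemma 1 applies to every query.

#### 4) Counting deviations

Fix a balanced triple $(\tilde J,P,u)$. For $y\in\mathbb R^D$ and $\theta\in\mathbb R$, define
$$a_t(y):=\log|y_t|-u_t,\qquad F_y(\theta):=\sum_{t\in P}\psi\big(a_t(y)-\theta\big).$$
The function $F_y$ is non-increasing and at most $n$. For an integer $k\in[\Lambda,n]$, call $y$ *$k$-regular* if $\|y\|_{\tilde J}\le1$ and
$$(1-2\gamma)k\le F_y(g)\le F_y(-g)\le k.$$
Let $\Theta=\{g,3g,\dots,(2\nu-1)g\}$. We first show that every large deviation is a dilate of a regular vector.

**Lemma 4.** *Suppose $\|z\|_{\tilde J}\le1$ and $\max_{t\in P}a_t(z)\ge3\Lambda$. Then $e^{-\theta}z$ is $k$-regular for some $\theta\in\Theta$ and some $k$.*

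*Proof.* Let $0\le\theta\le\Lambda$, $y=e^{-\theta}z$ and $v_t=(a_t(z)-\theta)_+$. Then $\|y\|_{A_v}^2\le1+D$ and $\|y\|_{A_0}\ge e^{2\Lambda}$. By (5), Lemma 2 and $R_1<1$,
$$F_z(\theta)\ge2\Lambda-\tfrac12\log(1+D)\ge\Lambda.\tag{7}$$

If $F_z(\theta+g)<(1-\gamma)F_z(\theta-g)$ held for all $\theta\in\Theta$, then $F_z(2g\nu)<(1-\gamma)^\nu n\le1$. This contradicts (7), since $2g\nu=\gamma\Lambda$.

So choose $\theta\in\Theta$ with $F_z(\theta+g)\ge(1-\gamma)F_z(\theta-g)$, and put $k=\lceil F_z(\theta-g)\rceil$. By (7), $k\in[\Lambda,n]$. Finally, $F_z(\theta+g)\ge(1-\gamma)(k-1)\ge(1-2\gamma)k$. ∎

The next lemma is the central estimate. Write $\bar a_t(y)=\min\{a_t(y)_+,2\Lambda\}$.

**Lemma 5.** *For each $k$, the $k$-regular vectors can be split into at most $e^{\gamma k}$ classes such that any $y,y'$ in one class satisfy*
$$|\bar a_t(y)-\bar a_t(y')|\le3\ell\qquad(t\in P).\tag{8}$$
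*Each class can be split into at most $e^{R_1k}$ pieces such that any $y,y'$ in one piece satisfy*
$$|y_t-y'_t|\le n^5e^{u_t}\qquad(t\in P).\tag{9}$$

*Proof. Step 1: many disjoint sets of times each control the norm.* Apply (5) with only $v_t$ nonzero and let $v_t\downarrow0$. This gives $\operatorname{tr}(A_0^{-1}W_t)\le1/\Lambda$. Thus the matrices $B_t=A_0^{-1/2}W_tA_0^{-1/2}$ have norm at most $1/\Lambda$. Together with $B_0=A_0^{-1/2}\tilde JA_0^{-1/2}$, they sum to $I$.

We use the matrix Chernoff bound [16, Theorem 1.1] in the following form. If independent positive semidefinite $D\times D$ matrices have norm at most $1/\Lambda$ and their sum $Z$ has mean $I/M$, then
$$\Pr\{\lambda_{\min}(Z)\le1/(2M)\}\le De^{-\Lambda/(8M)}.$$

Let $M=\lfloor\Lambda/(24\ell)\rfloor\ge\Lambda/(25\ell)$. Assign each $t\in P$ independently and uniformly to one of the sets $S_1,\dots,S_M$. Apply the bound to $Z=B_0/M+\sum_{t\in S_j}B_t$, splitting $B_0/M$ into small deterministic summands. The total failure probability over all $j$ is at most $MDn^{-3}<1$. Hence we can fix a partition with
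$$A_0\preceq2M\Big(\tilde J+\sum_{t\in S_j}W_t\Big)\qquad\text{for all }j\in[M].$$

*Step 2: regular vectors lie near few small subspaces.* Let $y$ be $k$-regular. Every $t$ with $a_t(y)>0$ contributes at least $g/\Lambda$ to $F_y(-g)$, so there are at most $\Lambda k/g$ such times. For some $j$, the set $S=\{t\in S_j:a_t(y)>0\}$ therefore has size at most $r:=25\ell k/g$.

Let $A=\tilde J+\sum_{t\in S_j\setminus S}W_t$, so that $\|y\|_A^2\le1+D$. Let $V$ be the $A$-orthogonal complement of $\ker\Pi_S$. It depends only on $(j,S)$ and has dimension at most $dr$. Let $\tilde y$ be the $A$-orthogonal projection of $y$ onto $V$. Since $y-\tilde y$ vanishes on $S$, Step 1 gives
$$\|y-\tilde y\|_{A_0}^2\le2M\|y-\tilde y\|_A^2\le2M(1+D)\le n^2.$$
Thus $|y_t-\tilde y_t|\le ne^{u_t}$, and $|\bar a_t(y)-\bar a_t(\tilde y)|\le\log(1+n)$ for all $t\in P$.

*Step 3: the classes.* Classify $y$ by the pair $(j,S)$ and by which of the inequalities
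$$\pm\tilde y_{t,i}>e^{u_t+h},\qquad t\in P,\quad i\in[d],\quad h\in\{0,1,\dots,\lceil2\Lambda\rceil\},$$
hold. These data determine each $\bar a_t(\tilde y)$ to within 1. Since $1+2\log(1+n)\le3\ell$, (8) follows.

The number $N_0$ of inequalities is less than $n^2$. On a space of dimension at most $dr$, the standard count for arrangements of half-spaces allows at most $\sum_{i\le dr}\binom{N_0}i\le n^{2dr}$ patterns. The number of classes is therefore at most
$$M(n+1)^rn^{2dr}\le e^{\ell+4dr\ell}=e^{\ell+\gamma k/2}\le e^{\gamma k}.$$

*Step 4: the pieces.* Fix a member $y^*$ of a class. Put $v_t=a_t(y^*)_+$ if $a_t(y^*)<\Lambda$, and $v_t=\infty$ otherwise. Then $\sum_t\psi(v_t)=F_{y^*}(0)\le k$.

By (8), every $y$ in the class has $|y_t|\le n^3e^{u_t+v_t}$ for $t\in P$, so $\|y\|_{A_v}^2\le1+Dn^6$. By (5) and Lemma 2, the class splits into at most $e^{R_1k}$ pieces of $\|\cdot\|_{A_0}$-diameter at most $4\sqrt{D(1+Dn^6)}\le n^5$. This implies (9). ∎

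#### 5) The tests

We keep the same balanced triple. Let $X_t$ be the label function of query $t$. For every $k$, every class with a fixed representative $y^*$, and every $\theta\in\Theta$, define the random set
$$T:=\{t\in P:\ \theta+g/2\le\mu_t\le\theta+a_t(y^*)-g/2\}.$$
A sequence $s'\in\mathbb R^D$ *passes* the corresponding test if
$$\sum_{t\in T}\jmath\big(X_t(s'_t);Y_t\big)\ge R_2k.\tag{10}$$
The sets $T$ do not depend on the true trajectory, so the decoder can run these tests.

**Lemma 6.** *Let $s$ be the true trajectory. With probability at least $1-2n\nu e^{-\gamma\Lambda}$, both of the following hold.*

*(a) The trajectory $s$ passes every test.*

*(b) Whenever $\|z\|_{\tilde J}\le1$ and $\max_{t\in P}a_t(z)\ge3\Lambda$, the sequence $s+z$ fails some test.*

*Proof.* Fix a test. Then
$$\pi_t:=\Pr\{t\in T\}=\frac{\min\{(a_t(y^*)-g)_+,\ \Lambda-\theta-g/2\}}\Lambda.$$
Since $\theta+g/2\le\gamma\Lambda$, this lies between $(1-\gamma)\psi(a_t(y^*)-g)$ and $\psi(a_t(y^*)-g)$. Regularity of $y^*$ gives
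$$(1-3\gamma)k\le\sum_t\pi_t\le k.$$

The scales, grids, labels and noise are independent across times. By Markov's inequality, (2) and (1), the probability that $s$ fails the test is at most
$$e^{\lambda R_2k}\prod_t(1-\lambda R_3\pi_t)\le e^{\lambda R_2k-\lambda R_3(1-3\gamma)k}\le e^{-2\gamma k}.$$

Now fix a piece of the class, and let $\mathcal Q_t=\{s_t+e^\theta y_t:y\text{ in the piece}\}$. Condition on a value of $\mu_t$ for which $t\in T$, and write $\sigma_t=e^{u_t+\mu_t}$. We check the two conditions for (3).

First, $\bar a_t(y^*)\ge\mu_t-\theta+g/2$. By (8), every $y$ in the piece has $\bar a_t(y)>\mu_t-\theta>0$, and hence $|e^\theta y_t|>\sigma_t$.

Second, by (9) the diameter of $\mathcal Q_t$ is at most $n^5e^{u_t+\theta}\le n^5e^{-g/2}\sigma_t\le\sigma_0\sigma_t$.

Thus (3) applies. The probability that $s+e^\theta y$ passes the test for some $y$ in the piece is at most
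$$e^{-R_2k}\prod_t(1+\gamma\pi_t)\le e^{(\gamma-R_2)k}.$$
By (1), the sum of these bounds over the pieces of the class is at most $e^{-2\gamma k}$.

Finally, sum both error bounds over the at most $e^{\gamma k}$ classes, the $\nu$ values of $\theta$, and the integers $k\in[\Lambda,n]$. The total is at most $2n\nu e^{-\gamma\Lambda}$. Lemma 4 shows that every $z$ in (b) has been covered. ∎

#### 6) Final steps

The decoder uses the tests of all $N$ triples $(J_i,P_i,u)$. Since $\gamma\Lambda\ge\ell^3$, the conclusions of Lemma 6 hold for all of them with probability at least $1-1/n$.

On this event $s$ passes all tests, so the decoder returns some $\hat s\in\mathcal K_\delta$ that also passes them. The difference $z=\hat s-s$ lies in $\mathcal E$. We prove by induction on $i$ that
$$|z_t|\le b_i\qquad\text{for all }t\notin U_i.$$
For $i=1$ there is nothing to prove. If the claim holds for $i$, then $\|z\|_{J_i}\le1$ by the definition of $J_i$. Since $s+z$ passes all tests, Lemma 6(b) gives
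$$|z_t|<e^{u_t+3\Lambda}\le b_{i+1}\qquad(t\in P_i).$$
This proves the claim for $i+1$. As $U_{N+1}=\emptyset$, (6) yields $\|\hat s-s\|_\infty\le\delta'$. ∎

### B. Proof of Theorem 2

#### 1) Reduction to the transmission of a message

Fix a nonempty $T$ and trajectories $s^1,\dots,s^M\in\mathcal K$ attaining $H_T(\eta,2n^2\delta)=\log M$. Let $W$ be uniform on $[M]$ and $U$ uniform on $[0,1]^d$, with $W,U,\Omega$ independent. Define
$$S_t=(1-n^{-2})U+n^{-2}s^W_t,\qquad\tilde S_t=\begin{cases}S_t,&t\in T,\\(1-n^{-2})U+n^{-2}s^1_t,&t\notin T.\end{cases}$$
Convexity gives $S\in\mathcal K$, and $\|S-\tilde S\|_\infty\le\eta/n^2$.

Run the procedure on $\tilde S$. We claim that, with probability at least $1-\varepsilon'$, its estimate is within $\delta$ of $\tilde S$ at all times in $T$.

In case (i), this holds because $\tilde S\in\mathcal K_\eta$.

In case (ii), condition on $(W,\Omega)$. Each coordinate of $\tilde S_t$ has density at most 2, and at most $2/\eta$ grid hyperplanes per axis meet the cube. The probability that $S_t$ and $\tilde S_t$ occupy different cells for some $t$ is thus at most
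$$nd\cdot\frac2\eta\cdot\frac{2\eta}{n^2}=\frac{4d}n.$$
Otherwise $S$ and $\tilde S$ produce the same answers. Coupling the noise in the two runs proves the claim.

Given $U$, the $M$ possible values of $\tilde S$ are more than $2\delta$ apart on $T$. So $W$ can be decoded from $(Y^n,U,\Omega)$ with error probability at most $\varepsilon'$. Fano's inequality gives
$$(1-\varepsilon')\log M\le H_{\rm b}(\varepsilon')+\sum_{t\in[n]}I(W;Y_t\mid U,\Omega,Y^{t-1}).\tag{11}$$

#### 2) Information in the responses

Let $Z_t=\mathbb 1(\tilde S_t\in\mathcal A_t)$. For $t\notin T$, both $\mathcal A_t$ and $Z_t$ are determined by $(U,\Omega,Y^{t-1})$, so the corresponding term of (11) vanishes.

For $t\in T$, the variables $(W,U,Y^{t-1})-Z_t-Y_t$ form a Markov chain given $\Omega$, so the term is at most $I(Z_t;Y_t\mid\Omega)$. For a query-independent channel this remains true for adaptive procedures, and the term is then at most $C$.

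In the non-adaptive case, $\tilde S_t$ is uniform, given $(W,\Omega)$, on a subcube of volume at least $1-d/n^2$. Hence $\Pr\{Z_t=1\mid\Omega\}$ differs from $|\mathcal A_t|$ by at most $\varepsilon'$. The function $I(\cdot,q)$ is concave and lies between $0$ and $H_{\rm b}$. Comparing its increments with those at the endpoints gives $|I(p,q)-I(p',q)|\le H_{\rm b}(|p-p'|)$. Each term with $t\in T$ is therefore at most $C+H_{\rm b}(\varepsilon')$.

Substituting into (11) gives $\log M\le C'|T|$. ∎

### C. Proof of Theorem 3

It suffices to verify (4) with $\eta=\delta$. The body $\mathcal D$ is invariant under cyclic shifts, and so is $\mathcal E$ by uniqueness. Fix $b\ge2\delta$ and define the shift-invariant set function
$$\Phi(S):=\frac12\log\frac{\det(J+(Lb)^{-2}\Pi_S)}{\det J}.$$

For $B\succeq0$, the ratio $\det(A+B)/\det A=\det(I+B^{1/2}A^{-1}B^{1/2})$ is non-increasing in $A\succ0$. It follows that
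$$G_b(T)\le\Phi([n])-\Phi(T^c),\qquad\Phi(S)\ge\sum_{t\in S}\big(\Phi([t])-\Phi([t-1])\big).$$

As in the proof of Shearer's inequality, average the second bound over all cyclic shifts of $S$. This gives $\Phi(S)\ge|S|\Phi([n])/n$. By Lemma 3, $\Phi([n])=G_b([n])\le nR+1/n$. Consequently,
$$G_b(T)\le\frac{|T|}n\,\Phi([n])\le R_0|T|.\qquad∎$$

## V. Conclusion

For convex motion constraints, the feasibility of non-adaptive search near the perturbation level is decided by comparing the peak entropy rate with the capacity of the query channel. This gives a general answer to the question in [3] about smooth and perturbed trajectories, together with explicit first-order limits for several models of unbounded dimension.

Several questions remain open.

1. Theorem 1 is informative only when $\log(1/\delta)$ exceeds a multiple of $\log^4n$. We do not know whether the polynomial loss in Appendix C is the true worst case.
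2. For an unperturbed model without shift invariance, queries much finer than the desired resolution can be useful, and our bounds need not match.
3. Reflecting boundaries and unknown switching times lead to non-convex models, which we do not cover.
4. Our queries are randomized and our decoder is exhaustive. Deterministic designs, efficient decoders and second-order terms require further ideas.

## Appendix

### A. Proof of Corollary 2

The model $\mathcal P_\phi$ is convex and shift-invariant, and it contains the stationary trajectories. Put $\phi(0)=0$ and
$$E(x):=d\,x_++2d\sum_{1\le j<n/2}(x-\phi(j))_+.$$
We claim that, for $\delta=e^{-x}$ and large $n$,
$$E(x-2\ell)\le H(\delta)\le E(x+2\ell).$$

Each spatial coordinate has at most $n$ real Fourier coefficients. For the upper bound, cut the range of each coefficient into intervals of length at most $\delta/n$. A coefficient of index $j$ needs at most $\max\{1,4ne^{x-\phi(j)}\}$ intervals. Trajectories whose coefficients lie in the same intervals are within $\delta$ of each other.

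For the lower bound, start from the stationary trajectory at the center of the cube. Add to each real coefficient a multiple of $3\delta$ in $[0,e^{-\phi(j)}/(2n)]$. There are at least $\max\{1,e^{x-\phi(j)}/(6n)\}$ choices, and all resulting trajectories lie in $\mathcal P_\phi$. A real Fourier coefficient is at most twice the supremum norm, so distinct choices are more than $\delta$ apart. This proves the claim.

In case (a), $E(x)=(2m+1)dx$ for $x\ge0$. In case (b), for $x$ of order $n^{\beta/(1+\beta)}$, comparison with an integral gives
$$E(x)\sim\frac{2d\beta}{1+\beta}\,\alpha^{-1/\beta}x^{1+1/\beta}.$$
In both cases the solution of $E(x)=nC$ grows faster than $\ell^4$. The corollary follows from Theorem 3 with $R\uparrow C$ and Theorem 2 with $\eta=0$. ∎

### B. Proof of Corollary 3

We omit the subscript $n$.

*Converse.* Take a stationary trajectory at the center of the cube and displace it at a single time. Displacements up to $\max\{2^{-m}\xi,\eta\}$ are allowed. We obtain three trajectories at mutual distance at least $2^{-m-2}(\xi+\eta)$. For every seed, two of them give identical answers. Hence $\delta^*\ge2^{-m-3}(\xi+\eta)$ when the error probability is below $1/3$.

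The model also contains all trajectories obtained by adding $\sum_{j<m}f_j(t/n)^j$, with $|f_j|\le1/(2m)$, to the center. Thus $H(\delta)\ge md\log(1/\delta)-O(1)$. Theorem 2 gives $-\log\delta^*\le(1+o(1))nC/(md)$.

*An interpolation bound.* Let $z$ be defined on $w$ consecutive times, with $w$ large. Suppose that $|\nabla^mz_t|\le b$ throughout and that $|z_t|\le b$ at $m$ of these times. Then
$$\|z\|_\infty\le w^{3m}b.\tag{12}$$
Indeed, Newton's formula puts $z$ within $w^mb$ of a polynomial of degree less than $m$. Lagrange interpolation at the $m$ given times bounds this polynomial by $mw^{m-1}(1+w^m)b$.

*Achievability.* Fix $R\in(0,C)$ and put $b=\max\{2^m(\xi+\eta),e^{-nR/(md)}\}$. The model is contained in $\mathcal S(m,b)$, so it suffices to achieve resolution $b^{1-o(1)}$ on $\mathcal S(m,b)$ and then let $R\uparrow C$.

Suppose first that $\log(1/b)\ge\ell^5$, and let $\delta=2n^{3m}b$. By (12), $H_T(b,\delta)=0$ when $|T|\le n-m$. Quantizing the first $m$ locations shows that $H_T(b,\delta)\le md\log\lceil1/b\rceil$ for every $T$. Hence $\rho(b,\delta)\le R+o(1)$, and Theorem 1 gives resolution $be^{O(\ell^4)}=b^{1-o(1)}$.

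Suppose next that $\log(1/b)<\ell^5$. Split $[n]$ into windows with lengths $w$ of order $\ell^6$. By (12), the restriction of $\mathcal S(m,b)$ to a window contains an $r$-net of size at most $\lceil1/b\rceil^{md}=e^{o(w)}$, where $r=2w^{3m}b$. Use independent random grid queries of side $\sigma=w^2r$, which tends to zero. With the notation of Lemma 1, return a member $s'$ of the net satisfying
$$\sum_t\jmath(X_t(s'_t);Y_t)\ge R_2w.$$

A member within $r$ of the true trajectory shares its cell at each time with probability at least $1-d/w^2$. By (2) and $e^{-x}\ge1-x$, its scores have mean at least $R_3-o(1)$. They are bounded and independent, so Hoeffding's inequality shows that this member qualifies with probability $1-e^{-\Omega(w)}$.

By (3), a member that is within $\sigma$ of the true trajectory at fewer than $m$ times qualifies with probability $O(e^{(\gamma-R_2)w})$. Take a union bound over the nets and windows. By (12), with probability at least $1-1/n$ the error on every window is at most $w^{3m}\sigma=b\ell^{O(1)}$. This equals $b^{1-o(1)}$, because $b\le2^mn^{-\alpha}$. ∎

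### C. Two Limits on Theorem 1

Let $d=1$, and take a binary symmetric channel with fixed crossover probability $\zeta\in(0,1/2)$. If two trajectories differ at only $j$ times, any test between them errs with probability at least $\zeta^j/2$ under one of them.

*Convexity is needed.* Consider the set consisting of the zero trajectory and the indicator of the first $j$ times. For $\eta,\delta<1$, its peak entropy rate is $(\log2)/j$, which is below $C$ for a large constant $j$. Yet no resolution below $1/2$ is achievable with vanishing error probability.

*A polynomial loss is needed.* Let $\mathcal K=\{(xe^{-R(t-1)})_{t\in[n]}:0\le x\le1\}$ and $\eta=e^{-Rn}$. Agreement to within $\eta$ outside $T$ confines $x$ to an interval of length $\eta e^{R|T|}$. Hence $\rho(\eta,2\eta)\le R$.

However, $\mathcal K_\eta$ contains both the zero trajectory and the trajectory with $x=\eta e^{Rj}$ set to zero after time $j$. Taking $j=\lfloor\log(n/3)/\log(1/\zeta)\rfloor$ gives
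$$\delta^*(\mathcal K_\eta,1/n)\ge\tfrac12\eta e^{Rj}=\eta\,n^{\Omega(1)}.$$

## References

[1] A. Rényi, "On a problem of information theory," *MTA Mat. Kut. Int. Közl. B*, vol. 6, pp. 505–516, 1961.

[2] Y. Kaspi, O. Shayevitz, and T. Javidi, "Searching with measurement dependent noise," *IEEE Trans. Inf. Theory*, vol. 64, no. 4, pp. 2690–2705, 2018.

[3] L. Zhou and A. O. Hero, "Resolution limits of non-adaptive 20 questions search for a moving target," *IEEE Trans. Inf. Theory*, 2023, arXiv:2206.08884.

[4] C. Sun, L. Zhou, J. Wang, W. Yuan, C. Jiang, and A. O. Hero, "Resolution limits of non-adaptive 20 questions estimation for tracking multiple moving targets," arXiv:2507.02274, 2025.

[5] L. Zhou and A. O. Hero, "Twenty questions with random error," *Found. Trends Commun. Inf. Theory*, vol. 22, no. 4, pp. 394–604, 2025.

[6] P. T. Boufounos, "Universal rate-efficient scalar quantization," *IEEE Trans. Inf. Theory*, vol. 58, no. 3, 2012, arXiv:1009.3145.

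[7] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, pp. 471–480, 1973.

[8] C. Kawan and S. Yüksel, "Metric and topological entropy bounds for optimal coding of stochastic dynamical systems," arXiv:1612.00564, 2016.

[9] Y. Chen, C. Suh, and A. J. Goldsmith, "Information recovery from pairwise measurements," *IEEE Trans. Inf. Theory*, 2016, arXiv:1504.01369.

[10] D. R. Karger, "Random sampling in cut, flow, and network design problems," *Math. Oper. Res.*, vol. 24, no. 2, pp. 383–413, 1999.

[11] K. Quanrud, "Quotient sparsification for submodular functions," in *Proc. SODA*, 2024.

[12] S. Khanna, A. Putterman, and M. Sudan, "Code sparsification and its applications," in *Proc. SODA*, 2024.

[13] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford, "Uniform sampling for matrix approximation," in *Proc. ITCS*, 2015.

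[14] K. Ball, "An elementary introduction to modern convex geometry," in *Flavors of Geometry*, Cambridge Univ. Press, 1997, pp. 1–58.

[15] T. Bonnesen and W. Fenchel, *Theory of Convex Bodies*. BCS Associates, 1987.

[16] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, no. 4, pp. 389–434, 2012.
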